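# Finiteness of split attractor flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Denef and Moore that a charge on a Calabi–Yau threefold has only finitely many split attractor flows ending at regular attractor points. The starting point and the number of moduli are arbitrary. The main step is to show that a flow line which reaches the boundary of the moduli space in finite time has a monodromy invariant limit.

## Introduction

Let $S$ be a smooth connected quasi-projective variety of dimension $n$. Let $V$ be a polarized variation of $\mathbf Z$-Hodge structure of weight 3 on $S$, with Hodge numbers $(1,n,n,1)$, such that $T_S\to\mathrm{Hom}(F^3,F^2/F^3)$ is an isomorphism. The main example is the third cohomology over a moduli space of polarized Calabi–Yau threefolds with level structure.

An integral class $\gamma$ is called a *charge*. Its *mass* is the norm of its component of type $(3,0)+(0,3)$, and its *attractor flow* is the downward gradient flow of the mass. A *regular attractor point* of $\gamma\ne0$ is a point of $S$ where $\gamma$ has type $(3,0)+(0,3)$. A *split flow* [7] is a tree of such flows, in which a charge may break into charges whose masses add up, see (1.2). These trees are used to enumerate bound states of black holes. The following is due to F. Denef and G. Moore [9, Appendix C].

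**Conjecture 1.** For a given charge and a given starting point, there are only finitely many split flows ending at regular attractor points.

They proved this in the large volume approximation, for flows ending in a fixed compact set. See [8] for earlier evidence, [3] for an analogue on local $\mathbf P^2$, and [12] for related finiteness questions. We use the condition

**(H)** The canonical extension of $F^3$ is semiample, after passing to a finite cover with unipotent local monodromies.

**Theorem 1.** *Assume* (H). *Then Conjecture 1 holds for every charge and every starting point.*

B. Bakker, S. Filipazzi, M. Mauri and J. Tsimerman [1, Cor. 1.8] proved (H) for families of polarized Calabi–Yau manifolds. So we get

**Corollary 1.** *Conjecture 1 holds on every moduli space of polarized Calabi–Yau threefolds.*

The flow lines are straight lines $P_0+\tau\gamma$ in $V_{\mathbf R}$, see (1.1). Splitting points cannot accumulate inside $S$. The difficulty comes from lines which run into the boundary, since with several moduli such a line might wind around the discriminant infinitely often. Condition (H) gives a compactification $Y$ of $S$, and Theorem 1 is deduced from

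**Theorem 2.** *Assume* (H), *and that the monodromy group is neat. Let $P_0+\tau\gamma$ $(0\le\tau<\tau_*<\infty)$ be an attractor line with no limit in $S$. Then it converges to a point $b\in Y$. The vector $P_0+\tau_*\gamma$ is invariant under the monodromy of a neighborhood of $b$, and has type $(3,0)+(0,3)$ in the limit mixed Hodge structures over $b$.*

For the proof we compare the line with arcs definable in an o-minimal structure, by means of a control function. This kind of comparison goes back to [13]. Integrality is combined with Hodge norm estimates at the boundary, as in [4] and [14].

Section 1 contains the definitions and the results that we quote, and Section 2 the estimates near the boundary. Theorems 2 and 1 are proved in Sections 3 and 4 respectively.

## 1. Preliminaries

We write $A\lesssim A'$ if $A\le CA'$ for a constant $C$, and $A\asymp A'$ if also $A'\lesssim A$.

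**1.1. Attractor lines.** Let $\langle\,,\rangle$ be the polarization and $\|\cdot\|$ the Hodge norm. Write $V_{\mathbf R}=H^+\oplus H^-$ and $x=x^++x^-$, where $H^+$ has type $(3,0)+(0,3)$ and $H^-$ has type $(2,1)+(1,2)$. Let $J$ be the real operator equal to $i$ on $F^2$. We choose signs so that the symmetric form $B=\langle J\cdot,\cdot\rangle$ satisfies
$$B(x,x)=\|x^-\|^2-\|x^+\|^2 .$$
Consider pairs $(s,P)$ with $0\ne P\in H_s^+$, and put $Q=JP$, $R=\|P\|$. The map $(s,P)\mapsto P$ is a local diffeomorphism to $V_{\mathbf R}$. Griffiths transversality gives
$$dQ=J\,dP. \tag{1.1.1}$$
All lengths refer to the Weil–Petersson metric $ds=\|(dP)^-\|/R$.

An *attractor line* of charge $\gamma\in V_{\mathbf Z}$ is a path of pairs with
$$P=P_0+\tau\gamma,\qquad \gamma^+=mP/R,\quad m>0 .$$
This is the integrated form of the attractor flow [7], [12]. Here $m$ is the mass, and $\langle P,\gamma\rangle=0$. Differentiating $R^2=-\langle Q,P\rangle$ twice, we get
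$$dR=m\,d\tau,\qquad ds=\|\gamma^-\|\,d\tau/R,\qquad dm=-\|\gamma^-\|\,ds. \tag{1.1.2}$$
By the Cauchy–Schwarz inequality, on any interval
$$(\text{length})^2\le(\text{loss of mass})\cdot\int d\tau/R. \tag{1.1.3}$$

**1.2. Split flows.** A *split flow* is a finite rooted tree whose edges are attractor lines. At a vertex $(s,P)$, an edge of charge $\gamma$ ends and edges of charges $\gamma_1,\dots,\gamma_k$ begin. We require
$$\gamma=\textstyle\sum_i\gamma_i,\qquad \langle\gamma,\gamma_i\rangle\ne0\ \text{ for some } i .$$
In particular $\langle P,\gamma_i\rangle=0$, and the masses add up. Each leaf converges to a regular attractor point of its charge. The flows of [9] satisfy a further sign condition, which we do not need. The positive scale of the initial $P$ is irrelevant, and we fix it.

**1.3. Limit mixed Hodge structures.** Split flows lift to finite étale covers, so we assume that the monodromy group is neat. Let $\bar S$ be a smooth projective compactification whose boundary $Z$ has simple normal crossings.

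At $q\in\bar S$ take coordinates with $Z=\{t_1\cdots t_\ell=0\}$. Put $t_j=e^{2\pi iz_j}$ and $y_j=\mathrm{Im}\,z_j$, with $0\le\mathrm{Re}\,z_j\le1$. The Hodge filtration is $e^{zN}F(t)$, where $zN=\sum z_jN_j$ and $F(t)$ is holomorphic. Let $\psi(t)$ generate $F^3(t)$. For $T\subset\{1,\dots,\ell\}$, let $W^T$ be the monodromy filtration of $N_T=\sum_{j\in T}N_j$, centered at 3. We omit $T$ if it is the full set. We use the following results of [5], [6], [15].

(a) The nilpotent orbit $e^{zN}F(0)$ is a polarized variation for large $y_j$. Its invariant distance from $e^{zN}F(t)$ tends to 0 as $t\to0$. Also $\|N_j\|\lesssim1/y_j$.

(b) $(W,F(0))$ is a mixed Hodge structure, polarized by every $\sum c_jN_j$ with all $c_j>0$. On $\mathrm{Gr}^{W^T}$ it induces the limit mixed Hodge structure of the polarizable variation $\mathrm{Gr}^{W^T}$ over the stratum $\{t_j=0,\ j\in T\}$.

(c) If $y_1\ge\dots\ge y_\ell\ge y_{\ell+1}:=1$ and $x\in\bigcap_jW^{\{1,\dots,j\}}_{3+k_j}$, then $\|e^{zN}x\|^2\lesssim\prod_j(y_j/y_{j+1})^{k_j}$.

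Let $3+d_T$ be the weight of $\psi(0)$ for $W^T$, and write $d=d(q)$ for the full set. By (b), $d_T\ge0$ is the value of $d$ on the corresponding stratum, and
$$N^{d-d_T}N_T^{d_T}\psi(0)\ne0. \tag{1.3.1}$$
Since $\dim\mathrm{Gr}_F^0=1$, this vector spans the piece $I^{3-d,0}=F^{3-d}\cap W_{3-d}$ of the Deligne splitting. Let $w_q$ generate this line, and put $u_q=\bar w_q$. These vectors are killed by all $N_j$ and lie in every $W^T_{3-d_T}$. Moreover $\langle u_q,\psi(0)\rangle\ne0$. Neither $d$ nor the line is changed by blowing up the boundary.

**1.4. The compactification.** Let $\mathcal L$ be the canonical extension of $F^3$. By (H), a power of $\mathcal L$ is the pull-back of an ample bundle under a morphism $\pi:\bar S\to Y$ with connected fibers onto a normal projective variety. As $\mathcal L$ has positive curvature on $S$, the map $\pi$ embeds $S$ as an open subset. Put $E_b=\pi^{-1}(b)$.

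**1.5. Definable functions.** *Definable* refers to the Pfaffian closure of $\mathbf R_{\rm an,exp}$, which is o-minimal [16]. In it, a solution on an interval of $\alpha'=G(\varepsilon,\alpha)$, with $G$ definable and $C^1$, is definable. We use cell decomposition, definable choice and curve selection [10].

Definable germs at $\varepsilon=0^+$ have limits and obey l'Hôpital's rule. In particular, if $\varphi$ is bounded and $|\chi|\to\infty$, then
$$\varphi'=o(\chi'),\qquad\text{and so}\qquad \varphi'=o\big(1/(\varepsilon|\log\varepsilon|)\big). \tag{1.5.1}$$

## 2. Estimates near the boundary

The flatness in the first lemma also occurs in [1]. For the one-variable case of (2.2)(ii), see [17].

**2.1. Lemma.** *The function $d$ has a constant value $d(b)$ on $E_b$. On a neighborhood $U$ of $E_b$ there are a frame $\Omega$ of $\mathcal L$ and a flat section $u$ over $U\cap S$, proportional to $u_q$ near each $q\in E_b$, such that*
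$$\langle u,\Omega\rangle=1,\qquad\|u\|\,\|\Omega\|\lesssim1,\qquad\|d\Omega\|\lesssim\|\Omega\|\,ds .$$
*If $d(b)>0$, then $\|\Omega\|\to\infty$ at $E_b$.*

*Proof.* This is clear for $b\in S$. Otherwise we blow up so that $E_b$ is a union of components $Z_i$ of $Z$.

On the open stratum of $Z_i$, the bundle $F^3\subset\mathrm{Gr}^W_{3+d}$ has semipositive curvature and degree zero on all curves. Hence it is flat. The line $F^{3-d}\cap W_{3-d}$ is then flat modulo $W_{2-d}$. It is actually flat, by transversality and $F^{2-d}\cap W_{2-d}=0$.

Thus near any $q\in Z_i$, the vectors $N_i^d\psi(t)$ with $t_i=0$ lie in a constant line, which is killed by all $N_j$. By (1.3.1), $d(q)=d$ and this line is $\mathbf Cw_q$. So these lines glue along $E_b$.

Take a frame $\Omega$, defined up to roots of unity, a power of which comes from $Y$. On the compact $Z_i$, its ratio to a flat unitary frame of $F^3\subset \mathrm{Gr}^W$ is constant by the maximum principle. So we can normalize the flat vector $u$ by $\langle u,\Omega\rangle=1$ on $E_b$. Its monodromy is finite, hence trivial by neatness. We rescale $\Omega$ to get the same equation on $U$.

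By (1.3)(c), $\|u\|\,\|e^{zN}\psi(0)\|\lesssim1$, and $\|u\|\to0$ if $d>0$. By (1.3)(a), the angle between the lines of $e^{zN}\psi(0)$ and $\Omega$ tends to zero. Pairing both with $u$ shows that their norms are comparable. Finally, $\langle u,d\Omega\rangle=0$ bounds the $(3,0)$-component of $d\Omega$ by its $(2,1)$-component. ∎

**2.2. Proposition.** (i) *If the lengths of a sequence of paths in $S$ tend to zero, so do their diameters in $Y$.*

(ii) *A path of finite length converges to a point $b\in Y$ with $d(b)=0$.*

*Proof.* By (2.1), $\log\|\Omega\|$ is Lipschitz, so (ii) follows from (i).

If (i) fails, a subsequence converges to a connected compact set $L\subset Y\setminus S$ which is not a point. Let $A$ be a positive-dimensional component of its Zariski closure. We may assume that $\pi^{-1}(A)$ is a union of components of $Z$.

Consider the open stratum of a component dominating $A$. The Chern forms of Hodge bundles compute intersection numbers ([6, 5.23], [11]). So the curvature of $F^3\subset\mathrm{Gr}^W$ has generic rank $\dim A$ there. This rank is that of an algebraic map, the Higgs field. We can therefore choose $b\in L$ such that:

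- $A$ is smooth at $b$ and contains $L$ near $b$;
- all strata meeting $E_b$ are smooth over $A$ near $b$;
- the generic rank is attained at a point of $E_b$.

Let $b'\in A$ be close to $b$. By Ehresmann's theorem, a small isotopy of $(\bar S,Z)$ moves $E_b$ to $E_{b'}$. So the section $u_{b'}$ of (2.1) extends near $E_b$. It lies in the same spaces $W^T_{3-d_T}$ as $u_b$, whence $\|u_{b'}\|\,\|\Omega\|\lesssim1$. The holomorphic functions $\langle u_{b'},\Omega\rangle$ thus descend to $Y$ and are Lipschitz on $S$. They are constant on the connected component of $b$ in a small closed neighborhood in $L$. This component is not a point.

On the other hand, up to factors depending on one variable, $\langle u_{b'},\Omega(b'')\rangle$ is the sesquiholomorphic extension of the Hodge metric of $F^3\subset\mathrm{Gr}^W$. A tangent vector to $A$ at $b$ killing all our functions is therefore in the kernel of the curvature, and is zero. So finitely many of the functions give coordinates on $A$ at $b$, a contradiction. ∎

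**2.3. Proposition.** *Let $\gamma_k\ne0$ be charges at points $s_k\to q$, with $\|\gamma_k\|$ bounded and $\|\gamma_k^-\|=o(\|\gamma_k\|)$. Then $d(q)=0$, and $\|\gamma_k\|$ does not tend to zero. In particular, the masses at regular attractor points have a lower bound $m_0>0$.*

*Proof.* The numbers $\langle\gamma_k,N_j\gamma_k\rangle$ have bounded denominators and are $O(1/y_j)$. So they vanish for large $k$.

Suppose $d>0$. The squared norm of $\Omega_0=e^{zN}\psi(0)$ for the nilpotent orbit is a polynomial $h(y)$ of degree $d$. It is positive and log-concave on an orthant $y_j\ge c$, hence nondecreasing in each variable. Thus $h(y)\to\infty$ along our sequence.

The operator $\hat N=\sum(y_j-c)N_j$ has bounded norm, and $\langle\Omega_0,\hat N\Omega_0\rangle=0$. By (1.3)(a), $\gamma_k$ is within $o(\|\gamma_k\|)$ of $\mathrm{Re}(\mathbf C\Omega_0)$. So $\langle\gamma_k,\hat N\gamma_k\rangle=0$ gives $\langle\Omega_0,\hat N\bar\Omega_0\rangle=o(h(y))$.

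This says that the logarithmic derivative at $a=1$ of the polynomial $a\mapsto h(c+a(y-c))/h(y)$ tends to zero. By log-concavity this polynomial tends to 1 on $[1,2]$. Its degree is at most 3, so it tends to 1 at $a=0$ as well. This contradicts $h(y)\to\infty$.

So $d=0$. Invariant vectors have bounded norm by (1.3)(c). If $\|\gamma_k\|\to0$, then $\gamma_k$ eventually pairs to zero with all integral invariant vectors, and hence with $\psi(0)=\Omega_0$. This gives $\|\gamma_k^+\|=o(\|\gamma_k\|)$, which is absurd. ∎

**2.4. Sectors.** In the rest of this section, let $b\in Y\setminus S$ with $d(b)=0$. Let $w$ be the multiple of $\bar u$ with $\langle u,w\rangle=1$. Put
$$\Pi=\mathrm{Re}(\mathbf Cw),\qquad\xi=\Omega-w .$$
The plane $\Pi$ is a trivial local system on $U\cap S$. Write $x=x_\Pi+x'$ for the flat symplectic decomposition $V_{\mathbf R}=\Pi\oplus\Pi^\perp$.

By (1.3)(a), $\|\xi\|\to0$ at $E_b$. The angle between $\Pi$ and $H^+$ is $O(\|\xi\|)$. Hence $B(x,x)\asymp\|x\|^2$ on $\Pi^\perp$, and $\|P'\|+\|Q'\|\lesssim R\|\xi\|$.

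At $q\in E_b$, the limit has weights $2,3,4$ only. Put $W=W_2$ and $I=W_3=W^\perp$. Then
$$N_jI=0,\quad N_jV\subset W,\quad F^2(t)\cap W_{\mathbf C}=0,\quad F^2(t)+I_{\mathbf C}=V_{\mathbf C}.$$
The space $M_t=\mathrm{Re}(F^2(t)\cap I_{\mathbf C})$ is a $J$-stable complement of $W$ in $I$, on which $J$ is analytic in $t$. Choose an analytic Lagrangian complement $L_t$ of $W$ in $M_t^\perp$. In $M_t^\perp$, the space $e^{zN}F^2(t)$ is the graph of a matrix $\mathsf X+i\mathsf Y=zN+O(1)$. We view the $N_j$ as semipositive forms on $V/I$ with positive sum. As for the Siegel space, we get
$$B(x,x)=\mathsf Y^{-1}(x_W-\mathsf Xx_L)+B(x_M,x_M)+\mathsf Y(x_L).$$
Let $|\cdot|$ be a fixed Euclidean norm in this chart. The formula shows that $|Jx|\lesssim|x|$ for $x\in I$.

A *sector* is the part of a small chart where the $y_j$ have a fixed order, say $y_1\ge\dots\ge y_\ell$. Finitely many sectors cover $S$ near $E_b$, and all our functions are definable on them, as in [2]. Choose rational linear forms $x_1,\dots,x_{2n}$ which are coordinates on $\Pi^\perp$, adapted to the subspaces $\sum_{j\le h}\mathrm{Im}\,N_j$ and their orthogonals. Completing squares gives, for $x\in\Pi^\perp$,
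$$B(x,x)=\sum_i\lambda_i^2\tilde x_i^2,\qquad\tilde x_i=x_i+\sum_{j>i}\beta_{ij}x_j, \tag{2.4.1}$$
with $\beta_{ij}$ bounded and $\lambda_1\lesssim\dots\lesssim\lambda_{2n}$.

The subspace $\sum_{j\le h}\mathrm{Im}\,N_j$ is spanned by the first coordinate axes, and those added at step $h$ have $\lambda_i^2\asymp1/y_h$. The pairings with this subspace are spanned by the last coordinates, and those added at step $h$ have $\lambda_i^2\asymp y_h$. The other $\lambda_i$ are $\asymp1$.

Note that $\|x\|^2\asymp\sum\lambda_i^2x_i^2$. Also, $\lambda_i^2\tilde x_i$ is a bounded combination of the values of $B(x,\cdot)$ on the first $i$ axes.

The zeros of $\xi$ in $S$ are isolated, so we may shrink $U$ to exclude them. After blowing up the boundary in $U$, we may assume that in each chart
$$\xi=t^\nu e^{zN}\eta(t),\qquad\eta(0)\ne0,\quad\nu\ne0 .$$
Put $\rho=|t^\nu|$. Among the $j$ with $\nu_j>0$, let $*$ be the one with largest $y_j$. Then $y_*\asymp|\log\rho|$.

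**2.5. Proposition.** *The following hold near $E_b$, for $P\in H^+$ with $R\asymp1$.*

(i) *The function $\Phi=|\langle\xi,\bar\xi\rangle|^{1/2}$ is Lipschitz, and $\rho\lesssim\|\xi\|\asymp\Phi$.*

(ii) *For $|\cdot|$, the vectors $P',Q'$ are $O(\rho y_*)$, and are $O(\rho)$ modulo $\mathrm{Im}\,N_*$. Their pairings with $\mathrm{Im}\,N_j$ are $O(|t_j|)$, and are $O(\rho|t_j|)$ if $\nu_j=0$.*

(iii) *For bounded $a\in\Pi$, let $r\in\Pi^\perp$ satisfy $B(r,\cdot)=B(a,\cdot)$ on $\Pi^\perp$. Then $|\tilde r_i|\lesssim\rho\min(1,\lambda_i^{-2})$, and $\|r\|=o(\rho)$ as $\rho\to0$.*

(iv) $\rho\lesssim\sum_i\min(1,\lambda_i)\,|\tilde P'_i|$.

*Proof.* Since $t_j\partial_j\xi$ lies in $F^2$, we have
$$\nu_j\eta+N_j\eta/2\pi i+O(|t_j|)\in F^2(t). \tag{2.5.1}$$
Taking $j=*$ shows that $\eta(0)\in F^2(0)+W_{\mathbf C}$ and $\eta(0)\notin W_{\mathbf C}$. As $\eta(0)$ is orthogonal to $w$ and $u$, there is a fixed $x\in I\cap\Pi^\perp$ with
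$$|\langle\xi,x\rangle|\asymp\rho. \tag{2.5.2}$$
So $\rho\lesssim\|\xi\|$. Using $F^2(t)+I_{\mathbf C}=V_{\mathbf C}$, we also get
$$\xi\equiv t^\nu\iota\pmod{F^2},\qquad\iota\in I_{\mathbf C},\quad|\iota|\lesssim1,\quad\|\iota\|\lesssim y_*^{-1/2}.$$
Together with $\langle u,\xi\rangle=0$, this shows that $\xi$ has type $(2,1)$ up to $o(\|\xi\|)$. Hence $\Phi\asymp\|\xi\|$. Since $|d\Phi^2|\lesssim\|\xi\|\,ds$, we get (i).

Eliminate $\eta$ between (2.5.1) for $j$ and for $*$. Since $F^2(t)\cap W_{\mathbf C}=0$, we obtain $(\nu_*N_j-\nu_jN_*)\eta=O(|t_j|)$. Hence $\xi=t^\nu(\zeta N_*\eta+O(1))$ with $|\zeta|\lesssim y_*$. Now (ii) follows, because $P'-iQ'$ is a multiple of $\xi'$ by a scalar of modulus $\asymp1$.

Next, $(J-i)w=-t^\nu(J-i)\iota$. So $Ja$ lies in $\Pi$ up to an error which is $O(\rho)$ for $|\cdot|$ and $o(\rho)$ for $\|\cdot\|$. This bounds $B(r,\cdot)$ in both norms. Also $a-r\in J\Pi$, so $|r|\lesssim\rho$. This proves (iii).

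For (iv), take $a=P_\Pi$. By (2.5.2),
$$\rho\lesssim|\langle P',x\rangle|+|\langle Q,x\rangle|\le|\langle P',x\rangle|+|B(P',x)|+o(\rho).$$
Since $x\in I$, both terms on the right are bounded by a multiple of the sum in (iv). ∎

## 3. Limits of attractor lines

In this section we prove Theorem 2.

**3.1. A control function.** The line has finite length by (1.1.3). By (2.2) it converges to a point $b$ with $d(b)=0$. Put $P_*=P_0+\tau_*\gamma$. We must show that $P_*\in\Pi$. Assume that $P'_*\ne0$.

Set $\varepsilon=\tau_*-\tau$ and $\sigma=\log(1/\varepsilon)$. By (1.1.3) and (2.5)(i), $\|\xi\|\le C\sqrt\varepsilon$ along the line.

The line may return to a sector infinitely often, with different coordinates of $\gamma'$ each time. These coordinates lie in a fixed closed discrete subset of $\mathbf R$, since $\gamma$ is integral and $\gamma_\Pi$ is fixed. Let $c_0>0$ be a lower bound for the moduli of the nonzero ones.

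Let $X$ be the definable set of tuples $(\varepsilon,s,P,x)$, with $s$ in one of the sectors, $P\in H_s^+$ and $x\in\Pi^\perp$, such that
$$P_\Pi=(P_*-\varepsilon\gamma)_\Pi,\qquad\|\xi\|\le C\sqrt\varepsilon,\qquad v:=P'+\varepsilon x\ne0,$$
and each $x_i$ is zero or has modulus at least $c_0$. The line gives points $\mathbf x(\varepsilon)\in X$, with $x=\gamma'$ and $v=P'_*$.

On $X$, put $p=\varepsilon x$, and let $r$ be as in (2.5)(iii) for $a=P_\Pi$. Then $|P'|+|r|\lesssim\varepsilon^{1/3}$. Define
$$f=\langle Q,v\rangle-\tfrac12\langle Q,P\rangle,\qquad g=B(P-v,\gamma_\Pi+x).$$
From (1.1.1) and $dP=dv-(\gamma_\Pi+x)\,d\varepsilon-\varepsilon\,dx$, we get
$$df=g\,d\varepsilon+\Psi,\qquad\Psi=B(v,dv)-B(p-r,\varepsilon\,dx). \tag{3.1.1}$$
Along the line $\Psi=0$. So $f_0(\varepsilon)=f(\mathbf x(\varepsilon))$ is smooth, with derivative $g(\mathbf x(\varepsilon))$. It is bounded, since $\langle Q,\gamma\rangle=-mR$ is bounded.

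An *arc* will mean a definable germ of a curve in $X$, parametrized by $\varepsilon\to0^+$. On an arc we regard $\Psi$ as the function $\dot f-g$, where the dot is $d/d\varepsilon$. We will show that $\Psi>0$ on enough arcs to contradict the existence of $f_0$.

Fix a sector, a set $K$ of indices, and the values of $x_i$ for $i\notin K$. Let $X_K$ be the corresponding part of $X$ where $|x_i|\ge1$ for $i\in K$. Put $k=\max K$ (or $0$ if $K=\emptyset$) and
$$D=\sum_{i\in K}\lambda_i^2p_i^2 .$$
By (2.4.1) and (2.5), we have on $X_K$
$$\rho\lesssim\varepsilon+\|v\|+\sqrt D,\qquad\lambda_i(\varepsilon+|\tilde p_i|)\lesssim\sqrt D,\quad\lambda_i|\tilde r_i|\lesssim\|v\|+\sqrt D\quad(i\le k). \tag{3.1.2}$$
Therefore
$$\Psi=\sum_i\lambda_i^2\psi_i+O\big((\|v\|^2+D)\,|d\beta|\big), \tag{3.1.3}$$
where $\psi_i=\tilde v_i\,d\tilde v_i$ for $i>k$, and for $i\le k$
$$\psi_i=\tilde v_i\,d\tilde v_i-(\tilde p_i-\tilde r_i)\,\varepsilon\,d\tilde x_i=(\tilde P'_i+\tilde r_i)\,d\tilde v_i+(\tilde p_i-\tilde r_i)\Big(d\tilde P'_i+\tilde p_i\frac{d\varepsilon}\varepsilon\Big). \tag{3.1.4}$$
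If $K\ne\emptyset$ and $|x_i|\to\infty$ for all $i\in K$, then $\lambda_k\varepsilon=o(\sqrt D)$. Hence there is $i\le k$ with
$$\lambda_i^2\tilde p_i^2\asymp D,\qquad|\tilde x_i|\to\infty. \tag{3.1.5}$$

**3.2. Lemma.** *We have $\Psi>0$ on an arc in $X_K$ if either $\|v\|^2\ge D/\sigma$, or* (3.1.5) *holds for some $i\le k$.*

*Proof.* Suppose first that $|\tilde v_i|\ge\varepsilon^{1/6}$. Then $i\le k$. The second expression in (3.1.4) gives $\psi_i\sim\tilde v_i^2/\varepsilon$, by l'Hôpital's rule applied to $\tilde P'_i$ and $1/\tilde v_i$.

For the other indices, l'Hôpital's rule gives $\tilde v_i\dot{\tilde v}_i\ge\tilde v_i^2/7\varepsilon$. For those with $i\le k$, it remains to estimate
$$T_i=-\lambda_i^2(\tilde p_i-\tilde r_i)\,\varepsilon\dot{\tilde x}_i .$$
If $|\tilde x_i|\to\infty$, put $\kappa_i=-\dot{\tilde x}_i/\tilde x_i>0$. There are three cases.

(a) $\tilde x_i$ is bounded. Then $|T_i|\lesssim(\|v\|^2+D)|\dot{\tilde x}_i|$ by (3.1.2).

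(b) $|\tilde x_i|\to\infty$ and $|\tilde p_i|\ge2|\tilde r_i|$. Then $T_i\ge\frac12\lambda_i^2\tilde p_i^2\kappa_i$.

(c) $|\tilde x_i|\to\infty$ and $|\tilde p_i|<2|\tilde r_i|$. Then $|\tilde x_i|\lesssim\rho/\varepsilon\to\infty$. Let $-\kappa$ be the logarithmic derivative of $\rho/\varepsilon$. We have $\kappa_i\lesssim\kappa\lesssim1/\varepsilon$, and
$$|T_i|\lesssim\|r\|^2\kappa=o(\rho^2\kappa).$$
If $\rho\lesssim\|v\|$, this is $o(\|v\|^2/\varepsilon)$. Otherwise (2.5)(iv) gives an index $j$ with $\min(1,\lambda_j)|\tilde p_j|\gtrsim\rho$. Since $\varepsilon$, $\|v\|$ and $\|r\|$ are all $o(\rho)$, this index falls under (b), and $\kappa_j\gtrsim\kappa$. So $T_i=o(T_j)$.

Summing, we get
$$\Psi\ge c\,\|v\|^2/\varepsilon+c\sum_{(b)}\lambda_i^2\tilde p_i^2\kappa_i-(\|v\|^2+D)\sum|\dot\varphi|,$$
where $c>0$ and $\varphi$ runs over finitely many bounded definable functions. If $\|v\|^2\ge D/\sigma$, the first term dominates the last by (1.5.1).

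Otherwise $\|v\|=o(\sqrt D)$. The index in (3.1.5) then falls under (b): we have $\|r\|=o(\sqrt D)$ if $\rho\lesssim\sqrt D$, and $|r|\lesssim\varepsilon$ if $\rho\lesssim\varepsilon$. So the second term dominates the last, again by (1.5.1). ∎

**3.3. Corollary.** *For any definable germ $\theta$, the function $f_0-\theta$ has no zeros near $0$.*

*Proof.* It is enough to show that the derivative is negative at all small zeros. If not, there is a sequence of points $\mathbf x(\varepsilon)$ with $\varepsilon\to0$, $f=\theta$ and $g\ge\dot\theta$. By discreteness, we may assume that the sector is fixed and that each $x_i$ is constant or tends to infinity. Curve selection gives an arc with the same properties. On it $\Psi\le0$, contrary to (3.2). ∎

Call a definable subset of $X$ *good* if $\Psi>0$ on every arc in it which satisfies $f\le f_0+\varepsilon^{10}$. A finite union of good sets is good.

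**3.4. Proposition.** *There is a good set containing $\mathbf x(\varepsilon)$ for all small $\varepsilon$.*

**3.5. Proof of Proposition (3.4).** By compactness, it suffices to take an ultrafilter converging to $\varepsilon=0$ and find a good set containing $\mathbf x(\varepsilon)$ along it.

Along the ultrafilter the sector is fixed. There is a set $K$ such that $|x_i|\to\infty$ for $i\in K$, while the other $x_i$ are constant. The set $X_K\cap\{\|v\|^2\ge D/\sigma\}$ is good by (3.2). So we may assume that $\|v\|^2<D/\sigma$. The remaining problem is that $x$ may grow more slowly than any unbounded definable function.

**(a) Estimates along the ultrafilter.** We have $|P'|\gtrsim\varepsilon$, since otherwise $\|v\|^2\gtrsim D$. By (2.5)(ii), $y_*\asymp\sigma$. From $p=v-P'$ we get $\sqrt D\lesssim\|p\|\lesssim\sqrt\varepsilon$. For all $i$ we have
$$\lambda_i^2|\tilde v_i|\le\varepsilon^{-2}. \tag{3.5.1}$$
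This is clear if $\lambda_i\le1/\varepsilon$. Otherwise $x_j=0$ for $j\ge i$, and $\lambda_i^2|\tilde P'_i|\lesssim\rho y_*$ because $B(P'+r,\cdot)=\langle Q',\cdot\rangle$ on $\Pi^\perp$.

Call $i$ *principal* if $\lambda_i\asymp\Lambda_i$ for some $\Lambda_i\in\{\sigma^{-1/2},1,\sigma^{1/2}\}$. For the other indices we claim that
$$|\tilde P'_i|+|\tilde r_i|\lesssim\rho_i:=\rho\min(1,\lambda_i^{-2}). \tag{3.5.2}$$
For $r$ this is (2.5)(iii). For $P'$ we use (2.5)(ii) in three ranges.

- Let $\sigma^{-1}\ll\lambda_i^2\ll\sigma$. The coordinates $x_j$ with $j\ge i$ vanish on $\mathrm{Im}\,N_*$, and the first $i$ axes are orthogonal to $\mathrm{Im}\,N_*$. So both $\tilde P'_i$ and $\lambda_i^2\tilde P'_i$ are $O(\rho)$.
- Let $\lambda_i^2\gg\sigma$. Only pairings with spaces $\mathrm{Im}\,N_j$ for which $y_j\gtrsim\lambda_i^2$ occur, and these have $\nu_j=0$. So $|\tilde P'_i|\lesssim\rho\exp(-c\lambda_i^2)$.
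- Let $\lambda_i^2\ll\sigma^{-1}$. The same argument for $Q'$ gives $\lambda_i^2|\tilde P'_i+\tilde r_i|\lesssim\rho\exp(-c\lambda_i^{-2})$.

By (3.5.2) and $\rho\lesssim\varepsilon+\sqrt D$, a non-principal $i\le k$ has $\lambda_i|\tilde p_i|=o(\sqrt D)$. So an index $i_0$ satisfying (3.1.5) is principal. Put
$$\mu=|\tilde x_{i_0}|\to\infty,\qquad\Delta=\Lambda_{i_0}\varepsilon\mu\asymp\sqrt D .$$
By (2.5)(iii), $\lambda_i|\tilde r_i|=o(\Delta)$ for $i\le k$. Each $i\le k$ satisfies one of the following:

1. $\Lambda_i|\tilde p_i|\lesssim\Delta$ and $\lambda_i^2|\tilde p_i-\tilde r_i|\lesssim\Lambda_i\Delta$, where $\Lambda_i=1$ if $i$ is not principal;
2. $|\tilde p_i|+|\tilde r_i|\lesssim\varepsilon$;
3. $|\tilde P'_i|+|\tilde r_i|\lesssim|\tilde v_i|$.

Indeed, principal indices satisfy 1. Any other index satisfies 3 if $|\tilde v_i|\ge\rho_i$. If not, then $|\tilde p_i|\lesssim\rho_i$, and it satisfies 2 when $\rho\lesssim\varepsilon$ and 1 when $\rho\lesssim\Delta$. Outside case 3 we have $|\tilde v_i|\le1$.

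Let $X'\subset X_K$ be the definable set given by the above inequalities, with fixed constants and a fixed case for each $i$. We include $\|v\|^2<D/\sigma$, $\mu\ge1$, and $\lambda_i|\tilde r_i|\le\delta\Delta$ for $i\le k$. Here $\delta$ is small compared with the other constants.

**(b) Paths in $X'$ with $\varepsilon$ fixed.** We claim that along such a path, with $\mu$ increasing,
$$df\le-c\,\Delta^2\,d\log\mu+C\Delta^2\sum|d\varphi|, \tag{3.5.3}$$
where $\varphi$ runs over finitely many bounded definable functions on $X'$.

We use (3.1.3), in which now $\varepsilon\,d\tilde x_i=d\tilde p_i$. The functions
$$\varphi_i=\frac1\sigma\int_0^{\tilde v_i}\frac{da}{(\varepsilon^{10}+|a|)(1+|a|)}$$
are bounded. By (3.5.1),
$$\lambda_i^2\min(1,|\tilde v_i|)\,|d\tilde v_i|\lesssim\sigma(\|v\|^2+\varepsilon^8)\,|d\varphi_i|\lesssim\Delta^2|d\varphi_i| .$$
This bounds the terms $\lambda_i^2\tilde v_i\,d\tilde v_i$ outside case 3. It also handles case 3, where (3.1.4) gives
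$$|\psi_i|\lesssim\min(1,|\tilde v_i|)\,|d\tilde v_i|+\tilde v_i^2\,|d(\tilde P'_i/\tilde v_i)| .$$
In case 2, the remaining term is $O(\Delta^2|d\tilde x_i|)$, and $\tilde x_i$ is bounded. In case 1, the function $s_i=\Lambda_i\tilde p_i/\Delta$ is bounded, and the remaining term is
$$-\lambda_i^2(\tilde p_i-\tilde r_i)\,\tilde p_i\,d\log\mu+O(\Delta^2|ds_i|).$$
The coefficient of $d\log\mu$ is at most $\delta^2\Delta^2$, and at most $-c\Delta^2$ for $i=i_0$. This proves (3.5.3).

**(c) Construction of the good set.** Put $\hat f=f+\varepsilon^9\mu/(1+\mu)$. Decompose the image of $X'$ under $(\varepsilon,\mu,\hat f)$ into cells whose bounding functions are monotone in $\mu$. Take the cell which contains the image of $\mathbf x(\varepsilon)$ along the ultrafilter, and let $X''$ be its preimage. We show that $X''$ is good.

By (3.2), we need only exclude an arc in $X''$ with $\mu$ bounded and $f\le f_0+\varepsilon^{10}$. Such an arc and $\mathbf x(\varepsilon)$ give two points $(\mu_1,\hat f_1)$, $(\mu_2,\hat f_2)$ in the fiber of the cell over $\varepsilon$. Along the ultrafilter, $\mu_2/\mu_1\to\infty$ and $\hat f_1<\hat f_2$.

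The fiber then contains the graph of a nondecreasing function on $[\mu_1,\mu_2]$. This is clear if the fiber is itself a graph. If it is a band with both boundaries increasing, take the midline. For any other band, one of the constants $\hat f_1,\hat f_2$ will do.

Lift these graphs to $X'$ by a definable section. The lifts belong to a definable family. So each consists of a bounded number of $C^1$ pieces on which all the $\varphi$ are monotone. Since $\mu_2/\mu_1\to\infty$, some piece contains an interval of length 1 in $\log\mu$ on which $\int\sum|d\varphi|=o(1)$. By (3.5.3), $f$ drops on this interval by at least $c\varepsilon^2/\sigma\gg\varepsilon^9$. But $\hat f$ is nondecreasing, a contradiction. ∎

**3.6. Proof of Theorem 2.** Take a good set as in (3.4). Let $G(\varepsilon,a)$ be the supremum of $g$ over its points with the given $\varepsilon$ and with $f=a$. By (3.3) and cell decomposition, the graph of $f_0$ eventually lies in a bounded open band $\theta_-<a<\theta_+$. Over this band the fibers are nonempty, and $G$ is $C^1$ or identically $+\infty$. We have
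$$\dot f_0\le G(\varepsilon,f_0).$$
It suffices to find a definable germ $\alpha$ in the band with
$$\alpha\le f_0+\varepsilon^{10},\qquad\dot\alpha<G(\varepsilon,\alpha). \tag{3.6.1}$$
Indeed, definable choice then gives an arc in the good set with $f=\alpha$ and $g>\dot\alpha$, so that $\Psi<0$.

Put $\alpha_0=\theta_-+\frac12\min(\varepsilon^{10},\theta_+-\theta_-)$. If it does not satisfy (3.6.1), then $G$ is finite and $\dot\alpha_0\ge G(\varepsilon,\alpha_0)$. We first find a solution $\alpha_1$ of $\dot\alpha=G(\varepsilon,\alpha)$ which lies between $\alpha_0$ and $f_0$ for all small $\varepsilon$. By (3.3) there are two cases.

- If $\alpha_0<f_0$, a solution starting between them stays there as $\varepsilon$ decreases.
- If $f_0<\alpha_0$, a solution starting between them stays there as $\varepsilon$ increases. We take a limit of such solutions, with starting times tending to 0.

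By (1.5), $\alpha_1$ is definable, and $\alpha_1\le f_0+\varepsilon^{10}$.

Put $\alpha_2=(\theta_-+\alpha_1)/2$. Choose a definable $A(\varepsilon)>0$ with $\dot\alpha_2>G(\varepsilon,\alpha_2)-A\,(\alpha_1-\alpha_2)$. A solution of
$$\dot\alpha=G(\varepsilon,\alpha)-A\,(\alpha_1-\alpha)$$
starting strictly between $\alpha_2$ and $\alpha_1$ stays there as $\varepsilon$ decreases. It is definable and satisfies (3.6.1). This contradiction shows that $P_*\in\Pi$, and Theorem 2 follows. ∎

## 4. Finiteness

By (2.3), a split flow of initial mass at most $M$ has at most $M/m_0$ leaves, and its mass is everywhere at least $m_0$. By (1.1.2), along any path from the root to a leaf,
$$\int\|\gamma^-\|\,ds\le M, \tag{4.0.1}$$
where $\gamma$ denotes the charge of the current edge.

**4.1. Lemma.** *Consider split flows of mass at most $M$, with initial data $(s_k,P_k,\gamma_k)$ and $s_k\to b$.*

(i) *If $b\in S$, then $\|\gamma_k\|$ is bounded.*

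(ii) *If $b\notin S$, $d(b)=0$ and $(P_k)_\Pi\to a\ne0$, then $\langle a,\gamma_k\rangle=0$ for large $k$.*

*Proof.* (i) Suppose $\|\gamma_k\|\to\infty$. At each vertex, follow an edge whose charge has largest norm. These norms tend to infinity as long as the path stays near $b$. By (4.0.1), the length of this part tends to zero, so the whole path stays near $b$. But the last charge has norm at most $M$ at its attractor point, a contradiction.

(ii) By (2.2)(i), paths from $s_k$ which leave a fixed small neighborhood of $b$ have length bounded below. So there is $C_1>M$ such that each path from the root to a leaf reaches a point with $\|\gamma\|\le C_1$ before leaving this neighborhood. Cut the tree at the first such points.

Put $c(\gamma)=\langle a,\gamma\rangle$. At a cut point, $\gamma$ has bounded integral pairings with an integral basis of $I$, and $a\in I_{\mathbf R}$. So $c$ takes finitely many values there. By additivity, the same holds on all edges of the truncated trees. Thus the nonzero values of $|c|$ have a positive lower bound.

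Suppose $c(\gamma_k)\ne0$, and follow edges with $c\ne0$ up to a cut point. Put $\phi=\langle a,P\rangle/R$. Its initial value tends to 0. From $\langle P_\Pi,\gamma\rangle=-\langle P',\gamma\rangle$ we get, for small $\phi$,
$$|c|\lesssim M|\phi|+\|\xi\|\,\|\gamma\| .$$
Fix a small $\delta>0$. As long as $|\phi|\le\delta$ and $\|\xi\|\le\delta$, it follows that
$$\|\gamma^-\|\gtrsim|c|/\|\xi\|\gtrsim1/\delta .$$
So this part of the path contains no cut point, and has length $O(\delta)$. On it,
$$|d\phi|\le(|c|+M|\phi|)\,d\tau/R\lesssim\|\xi\|\,ds .$$
Hence $|\phi|\le o(1)+O(\delta^2)<\delta$, and the path must reach $\|\xi\|=\delta$. By (2.5)(i),
$$\int\|\gamma^-\|\,ds\gtrsim\int\frac{|d\Phi|}{\Phi}\ge\log\frac{\delta}{\|\xi(s_k)\|}-O(1)\to\infty .$$
This contradicts (4.0.1). ∎

**4.2. Lemma.** *Let an attractor line be defined for all $\tau\ge0$, with mass at least $m_0$. Suppose $\tau_k\to\infty$ and $s(\tau_k)\to b$. Then $d(b)=0$. Along a subsequence, the charge $\gamma$ at $s(\tau_k)$ is a fixed vector of $H_b^+$ if $b\in S$, and of $\Pi$ if $b\notin S$.*

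*Proof.* We have $R\asymp\tau$, and the loss of mass on $[\tau_k,4\tau_k]$ tends to zero. By (1.1.3) and (2.2)(i), these segments converge to $b$. By (1.1.2), there are times
$$\tau_k^-\in[\tau_k,2\tau_k],\qquad\tau_k^+\in[3\tau_k,4\tau_k]$$
at which $\|\gamma^-\|\to0$. So $d(b)=0$ by (2.3), and the case $b\in S$ is clear.

Let $b\notin S$. As in (4.1), $\gamma_\Pi$ takes finitely many values, and we may assume that it is constant. Suppose $\gamma'\ne0$. Its nonzero coordinates are bounded away from zero in every sector. So $\lambda_i\lesssim\|\gamma'\|$ for all $i$ up to the last nonzero coordinate.

Put $\chi=\langle Q,\gamma'\rangle$. By (2.5)(iii), $|B(\gamma_\Pi,\gamma')|\lesssim\rho\|\gamma'\|^2$. Hence
$$d\chi/d\tau=B(\gamma,\gamma')\gtrsim\|\gamma'\|^2 .$$
We also have $|\chi|\lesssim\tau\|\xi\|\,\|\gamma'\|$. If $\|\gamma'\|$ is small, then $\gamma'$ involves only axes with small $\lambda_i$. In that case (2.5)(ii) gives
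$$|\chi|\lesssim\tau\|\gamma'\|\sum\lambda_i^{-1}\exp(-c\lambda_i^{-2}),$$
the sum being over these axes. In both cases $|\chi|\lesssim\tau\|\gamma'\|^4$.

Thus $\mathrm{sign}(\chi)|\chi|^{1/2}$ has derivative $\gtrsim\tau^{-1/2}$. Between $\tau_k^-$ and $\tau_k^+$ it increases by $\gtrsim\tau_k^{1/2}$. But $\chi=o(\tau_k)$ at both times, a contradiction. ∎

**4.3. Proof of Theorem 1.** Each branch at a vertex has mass at least $m_0$ less than the incoming edge. By induction on the integer part of $M/m_0$, it suffices to show that there are finitely many possibilities for the first vertex and its charges.

Suppose there is an infinite sequence of distinct ones, at times $\tau_k$ on the initial line $P_0+\tau\gamma$. At the $k$-th vertex choose an outgoing charge $\gamma_k$ with $\langle\gamma,\gamma_k\rangle\ne0$. We have
$$\langle P_0,\gamma_k\rangle+\tau_k\langle\gamma,\gamma_k\rangle=0. \tag{4.3.1}$$
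We may assume that $\tau_k\to\tau_*\le\infty$ and $s(\tau_k)\to b\in Y$.

Let $\tau_*<\infty$ and $b\in S$. By (4.1)(i), all outgoing charges lie in a finite set. They determine $\tau_k$ by (4.3.1), a contradiction.

Let $\tau_*<\infty$ and $b\notin S$. Then $\tau_k<\tau_*$. By Theorem 2, $P_*=P_0+\tau_*\gamma$ is a nonzero vector of $\Pi$. By (4.1)(ii), $\langle P_*,\gamma_k\rangle=0$ for large $k$. Subtracting (4.3.1) gives $\langle\gamma,\gamma_k\rangle=0$, a contradiction.

Let $\tau_*=\infty$. Pass to the subsequence of (4.2), and rescale $P$ at the $k$-th vertex to be $\gamma^+$. If $b\in S$, then $P\to\gamma$, and by (4.1)(i) we may assume that $\gamma_k$ is constant. So $\langle P,\gamma_k\rangle=0$ gives $\langle\gamma,\gamma_k\rangle=0$. If $b\notin S$, then $P_\Pi\to\gamma\in\Pi$, and (4.1)(ii) gives the same contradiction.

This proves Theorem 1 and Corollary 1. ∎

**4.4. Remark.** One also considers flows whose leaves may end at boundary points where the charge becomes massless, see [8], [9], [12]. These are outside Conjecture 1, and we do not treat them. Theorem 2 applies to their edges, but the lower bound $m_0$, which limits the number of leaves, is no longer available.

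## References

[1] B. Bakker, S. Filipazzi, M. Mauri and J. Tsimerman, Baily–Borel compactifications of period images and the b-semiampleness conjecture, arXiv:2508.19215.

[2] B. Bakker, B. Klingler and J. Tsimerman, Tame topology of arithmetic quotients and algebraicity of Hodge loci, J. Amer. Math. Soc. 33 (2020), 917–939.

[3] P. Bousseau, P. Descombes, B. Le Floch and B. Pioline, BPS dendroscopy on local $\mathbf P^2$, arXiv:2210.10712.

[4] E. Cattani, P. Deligne and A. Kaplan, On the locus of Hodge classes, J. Amer. Math. Soc. 8 (1995), 483–506.

[5] E. Cattani and A. Kaplan, Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure, Invent. Math. 67 (1982), 101–115.

[6] E. Cattani, A. Kaplan and W. Schmid, Degeneration of Hodge structures, Ann. of Math. 123 (1986), 457–535.

[7] F. Denef, Supergravity flows and D-brane stability, J. High Energy Phys. 2000, no. 8, 050.

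[8] F. Denef, B. Greene and M. Raugas, Split attractor flows and the spectrum of BPS D-branes on the quintic, arXiv:hep-th/0101135.

[9] F. Denef and G. Moore, Split states, entropy enigmas, holes and halos, arXiv:hep-th/0702146.

[10] L. van den Dries, Tame topology and o-minimal structures, Cambridge Univ. Press, 1998.

[11] J. Kollár, Subadditivity of the Kodaira dimension: fibers of general type, Adv. Stud. Pure Math. 10 (1987), 361–398.

[12] M. Kontsevich and Y. Soibelman, Wall-crossing structures in Donaldson–Thomas invariants, integrable systems and mirror symmetry, arXiv:1303.3253.

[13] K. Kurdyka, T. Mostowski and A. Parusiński, Proof of the gradient conjecture of R. Thom, Ann. of Math. 152 (2000), 763–792.

[14] M. Saito, Hausdorff property of the Néron models of Green, Griffiths and Kerr, preprint, 2008.

[15] W. Schmid, Variation of Hodge structure: the singularities of the period mapping, Invent. Math. 22 (1973), 211–319.

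[16] P. Speissegger, The Pfaffian closure of an o-minimal structure, J. Reine Angew. Math. 508 (1999), 189–211.

[17] C.-L. Wang, On the incompleteness of the Weil–Petersson metric along degenerations of Calabi–Yau manifolds, Math. Res. Lett. 4 (1997), 157–171.
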